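\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the CLT for rotations and BV functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_n$ be the ergodic sums of a centered function of bounded variation over
an irrational rotation. Conze and Le Borgne proved that $\varphi_n/\|\varphi_n\|_2$ is
asymptotically Gaussian along a set of density 1, with a rate, if the Fourier
coefficients of the function satisfy a non-degeneracy condition and the partial
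quotients are $O(k^p)$ with $p<1/8$. For quadratic irrationals they obtained a power
saving for the number of exceptional times. We give a short proof of the whole theorem.
The decorrelation follows from one application of the Denjoy--Koksma inequality, and the
variance is bounded from below by means of a Riesz product. The proof also improves the
rate and the range of $p$, and gives the power saving for all rotations of bounded type.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Although an irrational rotation $x\mapsto x+\alpha$ is not mixing, its ergodic sums
$\varphi_n(x)=\sum_{j=0}^{n-1}\varphi(x+j\alpha)$ can have a Gaussian limit after
normalisation, as Burton and Denker showed \cite{BuDe87}. For a centered function
$\varphi$ of bounded variation the sums are bounded along the denominators $q_k$ of
$\alpha$, so that a diffusive behaviour can only occur along suitable sets of times.

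Such times were found by Huveneers \cite{Hu09} for $1_{[0,1/2[}-1_{[1/2,1[}$, and by
Conze, Isola and Le Borgne \cite{CoIsLe19} for a class of step functions when the
partial quotients $a_k$ are unbounded. In these results $x$ is random. They differ from
the temporal limit theorems, where $x$ is fixed and $n$ is random
(see \cite{Be14,BrUl17,Bo21,DoSa26}).

Conze and Le Borgne \cite{CoLe22} proved that most times are suitable. Define $m(n)$ by
$q_{m(n)}\le n<q_{m(n)+1}$, and assume the non-degeneracy condition (\ref{H}) below.
Their main theorem has two parts.
\begin{itemize}
\item[1)] The set of $n$ such that $\|\varphi_n\|_2^2\ge\eta_0^2\,m(n)/\log m(n)$ has
density 1, for a suitable $\eta_0>0$. If $a_k=O(k^p)$ with $p<1/8$, the Kolmogorov
distance from $\varphi_n/\|\varphi_n\|_2$ to the normal law is
$O(m(n)^{-(1-8p)/12+\delta})$ on this set, for every $\delta>0$.
\item[2)] If $\alpha$ is quadratic, $\|\varphi_n\|_2^2$ is of order $\log n$ for all but
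$O(N^{1-\xi})$ integers $n\le N$, with $\xi>0$. For these $n$ the distance is
$O((\log n)^{-1/12+\delta})$.
\end{itemize}
Their proof, the only one known to us, has three long components. Correlations of up to
three blocks of the sum with a test function are estimated by Fourier truncation and
multiple Diophantine sums. The CLT is deduced from moment bounds and a decomposition into
large and small blocks. The quadratic case uses a coding by a subshift of finite type and
large deviations for Markov chains.

Our main observation is that a block $\varphi_{bq_k}$, $b\le a_{k+1}$, is almost invariant
under the rotation. Hence so is any Lipschitz function of the blocks of large index. A
Lipschitz function of the blocks of small index has a controlled variation, so its
ergodic averages converge quickly. Two such functions are almost uncorrelated
(Lemma \ref{key}). This gives exponential decorrelation of all orders at once, for every
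irrational $\alpha$ and without Fourier series. With this decorrelation, the CLT reduces
to a linear differential equation for the characteristic function. For the variance, a
single Riesz product treats all irrationals, and quadratic numbers need no separate
argument.

Several ingredients are borrowed. The Ostrowski blocks and the general plan
(decorrelation, then an abstract CLT) come from \cite{Hu09,CoLe22}. The use of the
frequencies $q_j$ to bound the variance from below comes from \cite{CoIsLe19,CoLe22}.
Lemma \ref{key} is a quantitative form of the principle behind the mixing limit theorems
of Eagleson \cite{Ea77} and Zweim\"uller \cite{Zw07}. Dependence is measured on
Lipschitz functions, as in Doukhan and Louhichi \cite{DoLo99}. Proposition \ref{clt} is of
a standard type, and its proof follows the method of Stein \cite{St72} and Tikhomirov
\cite{Ti80} (see also Bolthausen \cite{Bo82}). Riesz products are a classical tool for
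lacunary series \cite{Zy59}. Apart from elementary facts on continued fractions and
bounded variation, the only results that our proofs quote are the Denjoy--Koksma
inequality and Esseen's smoothing inequality.

Section \ref{secvar} contains the lower bound for the variance. In Section \ref{secthm}
we state the abstract CLT and the decorrelation, and deduce Theorem \ref{main}, which
contains 1) and 2). The two propositions are proved in Sections \ref{secclt} and
\ref{secdecor}. An appendix, not needed for Theorem \ref{main}, extends the CLT to all
$p<1/2$.

\section{\bf Variance of the ergodic sums}\label{secvar}

{\bf Notation.} We write $\E$ for the Lebesgue integral on $\R/\Z$, and
$\Cov(g,h)=\E(gh)-\E(g)\E(h)$, without conjugation for complex functions. The variation
of $g$ around the circle is $V(g)$. It satisfies
\begin{equation}\label{transl}
\|g(\cdot+u)-g\|_1\le |u|\,V(g),\qquad u\in\R .
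\end{equation}
Let $\mathcal C$ be the class of real centered functions of bounded variation (BV). For
$\varphi\in\mathcal C$ we put $\gamma_r(\varphi)=r\,\widehat\varphi(r)$. We fix an
irrational $\alpha=[0;a_1,a_2,\dots]$ and write $Tx=x+\alpha$ and
$g_n=\sum_{0\le j<n}g\circ T^j$. The value of the constant $C$ may vary.

\subsection{\bf Continued fractions and blocks}

Let $p_k/q_k$ be the convergents of $\alpha$, with $q_0=1$, $q_1=a_1$ and
$q_{k+1}=a_{k+1}q_k+q_{k-1}$. The numbers $\lambda_k=|q_k\alpha-p_k|$ decrease from
$\lambda_0=\alpha$, and (see \cite{Kh64})
\begin{equation}\label{cf}
\frac1{2q_{k+1}}\le\lambda_k\le\frac1{a_{k+1}q_k},\qquad
\lambda_{k}=a_{k+2}\lambda_{k+1}+\lambda_{k+2}.
\end{equation}
In particular $\lambda_{k+2}\le\lambda_k/2$. From $q_{k+2}\ge2q_k$ we get
\begin{equation}\label{lac}
\frac{q_j}{q_k}\le2\cdot2^{-(k-j)/2}\quad(j\le k),\qquad
\sum_{i\le k}q_i\le4q_k,\qquad \sum_{i\ge k}\frac1{q_i}\le\frac4{q_k}.
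\end{equation}
The {\it Denjoy--Koksma inequality} \cite[p.~73]{He79} states that, for $g$ BV and $q$ a
denominator of $\alpha$,
\begin{equation}\label{DK}
\|g_q-q\,\E(g)\|_\infty\le V(g).
\end{equation}
It extends to complex $g$ by taking the real part of $zg$, $|z|=1$.

Let $n\ge1$ and $m=m(n)$. Successive divisions by $q_m,\dots,q_0$ give {\it Ostrowski's
expansion} $n=\sum_{k=0}^mb_kq_k$, with $0\le b_k\le a_{k+1}$. The ergodic sum splits
accordingly into centered blocks:
\begin{equation}\label{blocks}
\varphi_n=\sum_{k=0}^mf_k,\qquad f_k=\varphi_{b_kq_k}\circ T^{n_k},\qquad
n_k=\sum_{i<k}b_iq_i .
\end{equation}
Since $f_k$ is a sum of $b_k$ translates of $\varphi_{q_k}$, (\ref{DK}) gives
\begin{equation}\label{defw}
\|f_k\|_\infty\le b_kV(\varphi)\le w(n):=V(\varphi)\max(a_1,\dots,a_{m+1}).
\end{equation}

\subsection{\bf A lower bound for most times}

The non-degeneracy condition of \cite{CoLe22} is that, for some $\eta,\theta>0$,
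\begin{equation}\label{H}
\Card\{j\le\ell:\ a_{j+1}|\gamma_{q_j}(\varphi)|\ge\eta\}\ge\theta\ell
\quad\text{for all large }\ell.
\end{equation}

\begin{prop}\label{var}
Let $\alpha$ be any irrational and let $\varphi\in\mathcal C$ satisfy (\ref{H}). There
are $c,C>0$ such that, for all $N\ge1$,
\[
\Card\{1\le n\le N:\ \|\varphi_n\|_2^2<c\,m(N)\}\le C\,N\,e^{-c\,m(N)}.
\]
\end{prop}

\begin{proof}
We may assume that $m=m(N)$ is large. Sort the indices $j\in[4,m/2]$ such that
$a_{j+1}|\gamma_{q_j}(\varphi)|\ge\eta$ by their residue modulo 4, and let $J$ be the
largest class. Its cardinality $s$ satisfies $\theta m/10\le s\le m/8$. In Parseval's
identity we keep only the frequencies $q_j$, $j\in J$. By (\ref{cf}),
\begin{equation}\label{pars}
\|\varphi_n\|_2^2\ge\sum_{j\in J}\frac{|\gamma_{q_j}(\varphi)|^2}{q_j^2}\,
\frac{\sin^2(\pi n\lambda_j)}{\sin^2(\pi\lambda_j)}\ge\frac{\eta^2}{\pi^2}\,Q(n),
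\quad\text{where } Q(n)=\sum_{j\in J}\sin^2(\pi n\lambda_j).
\end{equation}
Consider the Riesz product
\[
P(n)=\prod_{j\in J}\bigl(2+\cos(2\pi n\lambda_j)\bigr)
=\sum_{\varepsilon\in\{-1,0,1\}^J}c_\varepsilon\,e^{2\pi in\omega_\varepsilon},
\qquad\omega_\varepsilon=\sum_{j\in J}\varepsilon_j\lambda_j .
\]
The coefficients $c_\varepsilon$ are positive, their sum is $3^s$, and $c_0=2^s$.

Let $\varepsilon\ne0$, and let $j$ be the least index with $\varepsilon_j\ne0$. Since
$\lambda_{k+4}\le\lambda_k/4$ for all $k$, we have
$\frac23\lambda_j\le|\omega_\varepsilon|\le\frac43\lambda_j\le\frac13$. As $j\le m/2$,
(\ref{cf}) and (\ref{lac}) give
\[
\Bigl|\frac1N\sum_{n=1}^Ne^{2\pi in\omega_\varepsilon}\Bigr|
\le\frac1{2N|\omega_\varepsilon|}\le\frac{3q_{j+1}}{2q_m}\le C\,2^{-m/4}\le C\,3^{-s}.
\]
The mean of $P$ on $\{1,\dots,N\}$ is therefore at most $2^s+C$.

By convexity, $3-2y\ge3^{1-y}$ on $[0,1]$. Taking $y=\sin^2(\pi n\lambda_j)$, we get
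$P(n)\ge3^{s-Q(n)}$. By Markov's inequality, the proportion of $n\le N$ with $Q(n)<s/4$
is at most $C\,2^s\,3^{-3s/4}=C\,(16/27)^{s/4}$. The proposition follows from
(\ref{pars}) and $s\ge\theta m/10$.
\end{proof}

\section{\bf The central limit theorem for rotations}\label{secthm}

\subsection{\bf Decorrelation and CLT}

Let $Y$ be a standard normal variable. The Kolmogorov distance is
$d(X,X')=\sup_x|\PP(X\le x)-\PP(X'\le x)|$.

A {\it test function} is a complex function on a cube $[-1,1]^r$ which is bounded by 1
and 1-Lipschitz in each variable. We say that a finite sequence $(X_k)$ of centered
random variables with values in $[-1,1]$ is {\it weakly dependent} if, for all $j<k$ and
all test functions $F,G$,
\begin{equation}\label{WD}
\bigl|\Cov\bigl(F((X_i)_{i\le j}),\,G((X_i)_{i\ge k})\bigr)\bigr|\le20\cdot2^{-(k-j)/4}.
\end{equation}

\begin{prop}\label{clt}
Let $X_1,\dots,X_N$ be weakly dependent, with $N\ge2$. Put $S=\sum_kX_k$,
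$\sigma=\|S\|_2$ and $v=\sigma^2+\sum_k\E(X_k^2)$, and assume $\sigma>0$. Then, for an
absolute constant $C$,
\[
v\le CN\qquad\text{and}\qquad d(S/\sigma,Y)\le C\,(\log N)^{5/2}\,\frac v{\sigma^3}.
\]
\end{prop}

\begin{prop}\label{decor}
For every irrational $\alpha$, every nonzero $\varphi\in\mathcal C$ and every $n\ge1$,
the sequence $X_k=f_k/w(n)$, $0\le k\le m(n)$, is weakly dependent.
\end{prop}

The proofs are in Sections \ref{secclt} and \ref{secdecor}. We first deduce the theorem.

\begin{thm}\label{main}
Let $\varphi\in\mathcal C$ satisfy (\ref{H}).

1) For every $\eta_0>0$, the set
\[
W=\bigl\{n:\ m(n)\ge2,\ \ \|\varphi_n\|_2\ge\eta_0\,(m(n)/\log m(n))^{1/2}\bigr\}
\]
has density 1. If $a_k\le Ak^p$ for all $k\ge1$, with $0\le p<1/6$, there is $C$ such
that
\begin{equation}\label{rate1}
d\Bigl(\frac{\varphi_n}{\|\varphi_n\|_2},Y\Bigr)\le
C\,m(n)^{-\frac{1-6p}2}\,(\log m(n))^4,\qquad n\in W.
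\end{equation}

2) Let $\alpha$ have bounded partial quotients, as is the case if $\alpha$ is quadratic.
There are $\eta_1,\eta_2,R,\xi>0$ such that the set
\[
\mathcal V=\bigl\{n\ge3:\ \eta_1\sqrt{\log n}\le\|\varphi_n\|_2\le\eta_2\sqrt{\log n}\bigr\}
\]
satisfies $\Card(\mathcal V\cap[1,N])\ge N(1-RN^{-\xi})$ for all $N\ge1$. For any choice
of $\eta_1,\eta_2>0$, there is $C$ such that
\begin{equation}\label{rate2}
d\Bigl(\frac{\varphi_n}{\|\varphi_n\|_2},Y\Bigr)\le
C\,\frac{(\log\log n)^{5/2}}{\sqrt{\log n}},\qquad n\in\mathcal V.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{decor}, we can apply Proposition \ref{clt} to $S=\varphi_n/w(n)$,
which has $m(n)+1$ terms. For $m=m(n)\ge2$ and $\|\varphi_n\|_2>0$, this gives
\begin{equation}\label{gen}
\|\varphi_n\|_2^2\le C\,m\,w(n)^2,\qquad
d\Bigl(\frac{\varphi_n}{\|\varphi_n\|_2},Y\Bigr)\le
C\,m\,(\log m)^{5/2}\Bigl(\frac{w(n)}{\|\varphi_n\|_2}\Bigr)^3 .
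\end{equation}
Let $c$ be the constant of Proposition \ref{var}.

1) If $n\le N$ is large enough and $n\notin W$, then
$\|\varphi_n\|_2^2<c\,m(n)\le c\,m(N)$. By Proposition \ref{var} there are $o(N)$ such
integers, so $W$ has density 1. If $a_k\le Ak^p$, then $w(n)\le C\,m(n)^p$, and
(\ref{gen}) gives (\ref{rate1}).

2) Now $w(n)$ is bounded. Since $q_{k+2}\ge2q_k$ and $q_{k+1}/q_k$ is bounded, there are
$c_1,c_2>0$ such that $c_1\log n\le m(n)\le c_2\log n$ for large $n$. So (\ref{gen})
gives (\ref{rate2}), small values of $n$ being absorbed in $C$. It also gives $\eta_2$
such that $\|\varphi_n\|_2\le\eta_2\sqrt{\log n}$ for large $n$.

Take $\eta_1=\sqrt{cc_1}$. If $n\le N$ is large enough and $n\notin\mathcal V$, then
$\|\varphi_n\|_2^2<c\,m(N)$. By Proposition \ref{var}, at most $C+CN^{1-cc_1}$ integers
$n\le N$ lie outside $\mathcal V$. We can take $\xi=\min(cc_1,\frac12)$.
\end{proof}

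\begin{rem}
For $0\le p<1/8$ we have $\frac{1-6p}2>\frac{1-8p}{12}$. Hence Theorem \ref{main} implies
both parts of the theorem of \cite{CoLe22}, rates included.
\end{rem}

\subsection{\bf Examples}

Condition (\ref{H}) holds for $\{x\}-\frac12$, for which $|\gamma_r|=\frac1{2\pi}$. It
also holds for $\psi=1_{[0,1/2[}-1_{[1/2,1[}$: here $|\gamma_r|=\frac2\pi$ for odd $r$,
and at least one of $q_j,q_{j+1}$ is odd. These examples, and step functions with generic
discontinuities, are discussed in \cite{CoLe22}.

The sums $\psi_n$ take integer values. The distribution function of
$\psi_n/\|\psi_n\|_2$ is thus constant on $[0,1/\|\psi_n\|_2[$, and its distance to the
normal law is at least $\frac12\PP(0<Y<1/\|\psi_n\|_2)$. On $\mathcal V$ this is of order
$(\log n)^{-1/2}$. So (\ref{rate2}) is optimal up to the power of $\log\log n$.

\section{\bf Proof of Proposition \ref{clt} (CLT)}\label{secclt}

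All constants in this section are absolute. By (\ref{WD}),
$|\E(X_jX_k)|\le20\cdot2^{-|k-j|/4}$, whence $v\le CN$.

Let $L=\lceil16\log_2N\rceil$, so that the covariance in (\ref{WD}) is $O(N^{-4})$ when
$k-j\ge L$. For $0\le t\le1$ we put
\[
h(t)=\E(e^{itS}),\qquad U_k=\sum_{j:\,|j-k|\le L}X_j,\qquad
Z_k=X_k\,(1-e^{-itU_k}),\qquad Z=\sum_kZ_k .
\]

\medskip
{\it A differential equation for $h$.} We have
\[
h'(t)=i\sum_k\E(X_ke^{itS})=i\,\E(Ze^{itS})+i\sum_k\E\bigl(X_ke^{it(S-U_k)}\bigr).
\]
Write $S-U_k=S^-+S^+$, where $S^-$ is the sum over $j<k-L$ and $S^+$ the sum over
$j>k+L$. Applying (\ref{WD}) twice, and using $\E(X_k)=0$, we get
\[
\E(e^{itS^-}X_k\,e^{itS^+})=\E(e^{itS^-}X_k)\,\E(e^{itS^+})+O(N^{-4})=O(N^{-4}).
\]
Therefore
\begin{equation}\label{hprime}
h'(t)=i\,\E(Z)\,h(t)+O\bigl(\|Z-\E Z\|_2+N^{-3}\bigr).
\end{equation}

We bound the variance of $Z$. The variable $Z_k/3$ is a test function of the $X_j$ with
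$|j-k|\le L$, so $\Cov(Z_j,\overline{Z_k})=O(N^{-4})$ if $|j-k|>3L$. For the other pairs
we use $|\Cov(Z_j,\overline{Z_k})|\le\frac12(\E|Z_j|^2+\E|Z_k|^2)$ and
$|Z_k|\le3Lt\,|X_k|$. Summing over $j$ and $k$ gives
\[
\|Z-\E Z\|_2^2\le C\,(L^3v\,t^2+N^{-2}).
\]

For the mean of $Z$, the inequality $|1-e^{-iy}-iy|\le y^2/2$ gives
\[
i\,\E(Z)=-t\sum_k\E(X_kU_k)+\beta(t),\qquad |\beta(t)|\le\frac{t^2}2\sum_k\E(U_k^2).
\]
Here $\sum_k\E(X_kU_k)=\sigma^2+O(N^{-2})$ by (\ref{WD}), and $\sum_k\E(U_k^2)\le9L^2v$
by the Cauchy--Schwarz inequality. So (\ref{hprime}) becomes
\begin{equation}\label{ode}
h'(t)=(-\sigma^2t+\beta(t))\,h(t)+r(t),
\end{equation}
where $\beta$ and $r$ are continuous and
\[
|\beta(t)|\le5L^2v\,t^2,\qquad |r(t)|\le C\,(L^{3/2}\sqrt v\;t+N^{-1}).
\]

\medskip
{\it Integration of the equation.} Let $\tau=\sigma^2/(10L^2v)\le1$. On $[0,\tau]$ the
coefficient $a(t)=-\sigma^2t+\beta(t)$ has real part at most $-\sigma^2t/2$. By
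(\ref{ode}), the function $u(t)=h(t)-e^{-\sigma^2t^2/2}$ satisfies
$u'=au+\beta e^{-\sigma^2t^2/2}+r$ and $u(0)=0$. Variation of constants gives, for
$0\le t\le\tau$,
\begin{align}
|u(t)|&\le\int_0^te^{-\sigma^2(t^2-s^2)/4}
\bigl(|\beta(s)|\,e^{-\sigma^2s^2/2}+|r(s)|\bigr)\,ds\nonumber\\
&\le C\Bigl(L^2v\,t^3e^{-\sigma^2t^2/4}+L^{3/2}\sqrt v\,\min(t^2,\sigma^{-2})
+\frac tN\Bigr).\label{boundu}
\end{align}

\medskip
{\it Conclusion.} Esseen's inequality \cite[Chapter XVI, (3.13)]{Fe71}, for the centered
variables $S$ and $\sigma Y$, states that
\[
d(S/\sigma,Y)=d(S,\sigma Y)\le\frac2\pi\int_0^\tau\frac{|u(t)|}t\,dt
+\frac{24}{\pi\sqrt{2\pi}\,\sigma\tau}.
\]
Since $\sigma\le N$, we have $\int_0^1\min(t^2,\sigma^{-2})\,\frac{dt}t\le CL\sigma^{-2}$.
Inserting (\ref{boundu}) and the value of $\tau$, we obtain
\[
d(S/\sigma,Y)\le C\Bigl(\frac{L^2v}{\sigma^3}+\frac{L^{5/2}\sqrt v}{\sigma^2}+\frac1N\Bigr).
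\]
As $\sigma\le\sqrt v$, we have $1/N\le1/\sigma\le\sqrt v/\sigma^2\le v/\sigma^3$, and the
proposition follows. \qed

\section{\bf Proof of Proposition \ref{decor} (decorrelation)}\label{secdecor}

We measure the lack of invariance of a function $h$ on the circle by
$D(h)=\|h\circ T-h\|_1$.

\begin{lem}\label{key}
Let $g,h$ be complex measurable functions bounded by 1, with $g$ BV. For every
denominator $q$ of $\alpha$,
\[
|\Cov(g,h)|\le\frac{V(g)}q+q\,D(h).
\]
\end{lem}

\begin{proof}
Averaging the equalities $\E(gh)=\E[(g\circ T^i)(h\circ T^i)]$ over $0\le i<q$, we get
\begin{equation}\label{ident}
\Cov(g,h)=\E\Bigl[\Bigl(\frac{g_q}q-\E g\Bigr)h\Bigr]
+\frac1q\sum_{i=0}^{q-1}\E\bigl[(g\circ T^i)\,(h\circ T^i-h)\bigr].
\end{equation}
We bound the first term by (\ref{DK}), and the second by
$\|h\circ T^i-h\|_1\le i\,D(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decor}]
The $X_i$ are centered, and $|X_i|\le1$ by (\ref{defw}). For $r=b_iq_i$, we have
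$V(\varphi_r)\le rV(\varphi)$ and $\varphi_r\circ T-\varphi_r=\varphi\circ T^r-\varphi$,
where $T^r$ is the translation by $\pm b_i\lambda_i$. So (\ref{transl}), (\ref{cf}) and
(\ref{defw}) give
\[
V(X_i)\le q_i,\qquad D(X_i)\le\lambda_i\le1/q_i .
\]
Let $g=F((X_i)_{i\le j})$ and $h=G((X_i)_{i\ge k})$, where $j<k$ and $F,G$ are test
functions. By the Lipschitz property and (\ref{lac}),
\[
V(g)\le\sum_{i\le j}V(X_i)\le4q_j,\qquad D(h)\le\sum_{i\ge k}D(X_i)\le4/q_k .
\]
Apply Lemma \ref{key} with $q=q_\ell$, $\ell=\lfloor(j+k)/2\rfloor$. By (\ref{lac}) again,
\[
|\Cov(g,h)|\le4\,\frac{q_j}{q_\ell}+4\,\frac{q_\ell}{q_k}\le20\cdot2^{-(k-j)/4}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{\bf Appendix: the range $p<1/2$}

In the proof of Theorem \ref{main} we used only the crude bound $v\le CN$. A second use
of (\ref{ident}) gives a better one.

\begin{prop}\label{half}
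Let $\varphi\in\mathcal C$, and assume $a_k\le Ak^p$ for all $k\ge1$, with $0\le p<1/2$.
With $W$ as in Theorem \ref{main}, there is $C$ such that
\[
d\Bigl(\frac{\varphi_n}{\|\varphi_n\|_2},Y\Bigr)\le
C\,m(n)^{p-\frac12}\,(\log m(n))^6,\qquad n\in W .
\]
\end{prop}

\begin{proof}
We may assume $V(\varphi)=1$. Write $m=m(n)$ and $w=w(n)\le Cm^p$.

Let $0\le j<k\le m$, $r=b_kq_k$ and $0\le i<q_k$. Then
\[
\varphi_r(x+i\alpha)-\varphi_r(x)
=\sum_{l=0}^{i-1}\bigl(\varphi(x+l\alpha+r\alpha)-\varphi(x+l\alpha)\bigr).
\]
By the best approximation property of convergents, the points $x+l\alpha$, $0\le l<q_k$,
are at mutual distance at least $\lambda_{k-1}$. Adding $r\alpha$ moves each of them, in
the same direction, by $b_k\lambda_k$, which is less than $\lambda_{k-1}$ by (\ref{cf}).
The right side is thus a sum of increments of $\varphi$ on disjoint arcs, and
$\|f_k\circ T^i-f_k\|_\infty\le1$. Moreover $V(f_j)\le b_jq_j\le q_k$. So (\ref{ident}),
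with $g=f_j$, $h=f_k$ and $q=q_k$, gives
\[
|\E(f_jf_k)|\le\|f_k\|_1+\|f_j\|_1\le\|f_k\|_2+\|f_j\|_2 .
\]
We use this bound if $k-j\le L:=\lceil8\log_2w\rceil$. Otherwise we use
$|\E(f_jf_k)|\le20\,w^2\,2^{-(k-j)/4}$, from Proposition \ref{decor}. With
$B=\sum_k\|f_k\|_2^2$, we obtain
\[
B-\|\varphi_n\|_2^2\le4L\sum_k\|f_k\|_2+Cm\le\tfrac12B+C(L^2+1)\,m .
\]
Hence $B\le2\|\varphi_n\|_2^2+Cm(\log m)^2$. In Proposition \ref{clt} we therefore have,
for $n\in W$,
\[
\frac v{\sigma^3}=w\,\frac{\|\varphi_n\|_2^2+B}{\|\varphi_n\|_2^3}
\le C\,m^{p-\frac12}(\log m)^{7/2}.\qedhere
\]
\end{proof}

\begin{rem}
The threshold $1/2$ cannot be raised. For each $p>1/2$, the counter-example in
\cite{CoLe22} gives a rotation with $a_k\le k^p$ and a sequence of times in $W$ along
which the normalised sums of $\{x\}-\frac12$ have no Gaussian limit.
\end{rem}

\end{document}
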